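# Nonlinear instability of sinusoidal Euler flows without spectral theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dullin, Marangell and Worthington proved that the steady Euler flow on the square torus with vorticity $\alpha\cos(p\cdot x)+\beta\sin(p\cdot x)$ is nonlinearly unstable for all but a few wave vectors $p$. We give a short direct proof. It uses symmetry, conservation of energy and enstrophy, and one telescoping sum. It needs no unstable eigenvalue and no theorem passing from linear to nonlinear instability. The perturbation is one explicit Fourier mode, and the velocity escapes in $L^2$ in logarithmic time. With one further computation, the method covers every $p$ with $|p|>1$.

## 1. Introduction

On $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$, consider the Euler equations

$$
\partial_t\Omega+u\cdot\nabla\Omega=0,\qquad u=(\partial_2\Psi,-\partial_1\Psi),\qquad -\Delta\Psi=\Omega, \tag{1}
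$$

where $\Omega$ and $\Psi$ have mean zero. We use only the following classical facts [MB]. Smooth data have a unique global smooth solution, and this solution conserves the energy $\int\Omega\Psi$ and the enstrophy $\int\Omega^2$.

For $p\in\mathbb Z^2\setminus\{0\}$ and real $(\alpha,\beta)\ne(0,0)$, the function

$$
\Omega^*=\alpha\cos(p\cdot x)+\beta\sin(p\cdot x)
$$

is a steady solution. Let $u^*$ be its velocity. The main theorem of Dullin, Marangell and Worthington [DMW, Theorem 4.3] says that $\Omega^*$ is nonlinearly unstable whenever $|p|^2\notin\{1,2,5\}$. It leaves $|p|^2=2$ and $|p|^2=5$ undecided. It excludes $|p|=1$, where the flow is stable modulo translations [WZ]. We prove the following.

**Theorem.** *Let $|p|>1$. There are constants $\varepsilon,C>0$ and a single Fourier mode $\varphi=b\cos(a\cdot x+\theta)$ such that, for every $0<\delta\le\frac12$, the solution of (1) with $\Omega(0)=\Omega^*+\delta\varphi$ satisfies*

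$$
\|u(t)-u^*\|_{L^2}\ge\varepsilon\qquad\text{for some } 0\le t\le C\log(1/\delta).
$$

The initial perturbation is $O(\delta)$ in every Sobolev norm, and the escape takes place already in $L^2$ of the velocity. So the theorem gives Lyapunov instability of the velocity in every $H^s$ with $s\ge0$. This includes $L^2$ of the vorticity. It also includes the spaces $H^s$, $s>2$, of the theorem of [FSV] on which [DMW] relies.

### Previous results

The proofs known to me have two stages.

The first stage finds an unstable eigenvalue of the linearised equation.

- For $p$ on a coordinate axis, this was done in [FSV, BFY] by the continued-fraction method of Meshalkin and Sinai [MS].
- For general $p$, [DMW] use Li's decomposition into chains $a+\mathbb Zp$ [Li], the characteristic polynomials of two truncations, a passage to the limit, and a decay estimate for the eigenvector.
- Dullin, Latushkin, Marangell, Vasudevan and Worthington [DLMVW] replace the truncations by continued fractions. They obtain a positive eigenvalue whenever a chain, with $a$ not parallel to $p$, has exactly one point in the disc $|k|<|p|$. This includes $|p|^2=5$.
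- Dullin and Marangell [DM] count the unstable eigenvalues, including complex ones, using Hill's determinant.
- General criteria for unstable eigenvalues are due to Lin [L1], to Lin and Zeng [LZ1], and recently to Cao-Labora, Colombo, Dolce and Ventura [CCDV].

The second stage invokes a theorem that linear instability implies nonlinear instability. In [DMW] this is the theorem of Friedlander, Strauss and Vishik [FSV], combined with a spectral mapping theorem and a description of the essential spectrum. Later theorems of Grenier [G], Bardos, Guo and Strauss [BGS], and Lin [L2] work in weaker norms. In particular, [L2] gives escape in $L^2$ of the velocity.

### What is new

The contribution is the proof, which removes both stages. We show that one explicit linear functional of $\Omega$ increases along the nonlinear flow for as long as $u$ stays near $u^*$. There are no truncations, continued fractions, semigroup estimates or higher-order energy estimates. The perturbation is an explicit cosine rather than an eigenfunction. I do not claim the range $|p|>1$ or the choice of norm as new, since they are accessible by combining [DM] with [L2].

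Section 2 treats all $|p|\ge2$ with no case distinctions. **By itself it proves the whole theorem of [DMW]**, and also the case $|p|^2=5$. Sections 3 and 4 are supplements.

The ingredients have a history. The combination of energy and enstrophy goes back to Fjørtoft [F] and Arnold [A]. Proving instability by a functional that increases on an invariant region is Chetaev's method. Building that functional from a negative direction of a conserved quadratic form is an idea from the theory of solitary waves [GSS, BSS]. The lattice estimate in Step 1 is the usual one for a Lagrange–Gauss reduced basis.

## 2. Proof for $|p|\ge2$

Write $\langle g,h\rangle=\frac1{2\pi^2}\int_{\mathbb T^2}g\cdot h$, with norm $\|\cdot\|$, and put $e_k=\cos(k\cdot x)$. The functions $e_k$, one for each pair $\pm k\ne0$, are orthonormal.

Equation (1) is invariant under translations, under $\Omega\mapsto s\Omega(x,st)$ for $s>0$, and under $\Omega\mapsto(\det M)\,\Omega(Mx,t)$ for symmetries $M$ of the square. So we may assume that

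$$
p=(m,n),\qquad m\ge n\ge0,\qquad \Omega^*=c\,e_p,
$$

with any constant $c\neq0$ we like. Put

$$
a=(n,1-m),\qquad c=\frac{2|p|^2}{p_1a_2-p_2a_1},\qquad \Omega(0)=c\,e_p+\delta\,e_a. \tag{2}
$$

The denominator equals $-m(m-1)-n^2$, which is nonzero for $|p|>1$. Since $u^*=c|p|^{-2}\sin(p\cdot x)\,(-p_2,p_1)$, this choice of $c$ gives

$$
u^*\cdot\nabla e_k=-2\sin(p\cdot x)\sin(k\cdot x)=e_{k+p}-e_{k-p}\qquad(k\in a+\mathbb Zp). \tag{3}
$$

In the rest of this section $|p|\ge2$, that is, $m\ge2$.

### Step 1. The solution has only one mode with $|k|<|p|$

The initial vorticity is even, and it is invariant under every translation $h$ with $a\cdot h,\ p\cdot h\in2\pi\mathbb Z$. By uniqueness, $\Omega(t)$ has the same symmetries. Hence

$$
\Omega(t)=\sum_k w_k(t)\,e_k,
$$

where $k$ runs over the nonzero points of the lattice $\Lambda=\mathbb Za+\mathbb Zp$, taken up to sign.

We claim that $\pm a$ are the only nonzero points of $\Lambda$ with $|k|<|p|$. Since $|a|^2=n^2+(m-1)^2$ and $m\ge2$,

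$$
0\le 2a\cdot p=2n\le|a|^2,\qquad |a|<|p|\le2|a|.
$$

Thus $|ja|\ge|p|$ for $|j|\ge2$. For integers $j$ and $l\ne0$,

$$
|ja+lp|^2\ge(j^2-|jl|+l^2)\,|a|^2+l^2\,(|p|^2-|a|^2)\ge|p|^2,
$$

because $j^2-|jl|+l^2$ and $l^2$ are positive integers. This proves the claim.

### Step 2. That mode stays dominant

Define

$$
q=\Omega-|p|^2\Psi=\sum_k\rho_kw_ke_k,\qquad \rho_k=1-\frac{|p|^2}{|k|^2}.
$$

Put $A=w_a$ and $\gamma=-\rho_a$. By Step 1, $0<\gamma\le3$, and $0\le\rho_k<1$ for every other mode in the sum. Note that $\rho_p=0$.

The quantity $\langle q,\Omega\rangle=\sum_k\rho_kw_k^2$ is a combination of enstrophy and energy, so it keeps its initial value $-\gamma\delta^2$. That is,

$$
\gamma A^2=\gamma\delta^2+\sum_{k\ne\pm a}\rho_kw_k^2 .
$$

It follows that $A^2\ge\delta^2$. Since $\rho_k^2\le\rho_k$ for $k\neq\pm a$, it also follows that $\|q\|^2\le(\gamma^2+\gamma)A^2\le12A^2$. As $A$ is continuous and $A(0)=\delta$, we obtain

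$$
A(t)\ge\delta,\qquad \|q(t)\|\le4A(t)\qquad\text{for all }t\ge0. \tag{4}
$$

### Step 3. An increasing functional

We have $\operatorname{div}u=0$ and $u\cdot\nabla\Psi=0$, so (1) can be written as $\partial_t\Omega=-\operatorname{div}(qu)$. For every smooth $f(x)$ this gives the exact identity

$$
\frac d{dt}\langle\Omega,f\rangle=\langle q,\,u\cdot\nabla f\rangle. \tag{5}
$$

Since $\langle q,-e_a\rangle=\gamma A$ is positive, we want $u^*\cdot\nabla f$ to be close to $-e_a$. Take

$$
f=\sum_{j=0}^{N-1}\Big(1-\frac jN\Big)e_{a+(2j+1)p}.
$$

By (3) the sum telescopes:

$$
u^*\cdot\nabla f=-e_a+\frac1N\sum_{j=1}^Ne_{a+2jp},\qquad\text{so}\qquad \|u^*\cdot\nabla f+e_a\|=N^{-1/2}.
$$

Fix $N$, and then $\varepsilon>0$, such that $N^{-1/2}+\varepsilon\|\nabla f\|_\infty\le\gamma/8$. Neither depends on $\delta$. Let

$$
T=\inf\{t\ge0:\ \|u(t)-u^*\|\ge\varepsilon\}\in[0,\infty],\qquad F(t)=\langle\Omega(t),f\rangle.
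$$

For $0\le t<T$ we have $\|u\cdot\nabla f+e_a\|\le\gamma/8$. Hence, by (5) and (4),

$$
F'\ \ge\ \gamma A-\frac\gamma8\|q\|\ \ge\ \frac\gamma2A\ \ge\ \frac{\gamma\delta}2. \tag{6}
$$

But $F$ is bounded, because $\|\Omega\|$ is conserved. Therefore $T<\infty$. This proves nonlinear instability.

### The escape time

Every frequency $k$ of $f$ has $|k|>|p|$, because $a\cdot p\ge0$. For these finitely many $k$, (4) gives $|w_k|\le4A/\rho_k$. So $F+\delta\le KA$ for a constant $K$ independent of $\delta$.

Now (6) gives $(F+\delta)'\ge\frac{\gamma}{2K}(F+\delta)$, and $F(0)=0$. For $0\le t<T$ it follows that

$$
\delta\,e^{\gamma t/(2K)}\le F+\delta\le KA\le K\|\Omega(0)\|\le K(|c|+1).
$$

Hence $T\le C\log(1/\delta)$. ∎

## 3. The remaining case $p=(1,1)$

This case is not part of the theorem of [DMW]. There are now two modes with $|k|<|p|$, and we use a quadratic functional instead of a linear one.

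Keep the choices (2), so that $a=(1,0)$. The solution is even, and (3) and (5) still hold. Define $w_k$, $\rho_k$, $q$ and $T$ as before, with $\varepsilon$ to be chosen. For $j\in\mathbb Z$, put

$$
W_j=w_{a+jp},\qquad z_j=W_j+i(-1)^jW_{-1-j},\qquad r_j=|z_j|,
$$

$$
\sigma_j=\rho_{a+jp}=1-\frac2{2j^2+2j+1}.
$$

Then $z_{-1}=-iz_0$ and $\sigma_{-1-j}=\sigma_j$, and

$$
\sigma_0=-1,\qquad \sigma_1=\tfrac35,\qquad \sigma_2=\tfrac{11}{13},\qquad 0<\sigma_3<1.
$$

Up to sign, the only modes with $\rho_k<0$ are $a$ and $a-p$. As in Step 2, conservation of $\langle q,\Omega\rangle=-\delta^2$ gives

$$
r_0^2\ge\delta^2+\tfrac35r_1^2+\tfrac{11}{13}r_2^2+\sigma_3r_3^2,\qquad \|q\|^2\le2r_0^2. \tag{7}
$$

Let $0\le t<T$. By (3), (5) and (7),

$$
W_j'=\sigma_{j+1}W_{j+1}-\sigma_{j-1}W_{j-1}+O(\varepsilon r_0)\qquad(-3\le j\le2),
$$

with an absolute implied constant. So, up to errors $O(\varepsilon r_0)$,

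$$
z_0'=\tfrac35z_1-iz_0,\qquad z_1'=\tfrac{11}{13}z_2+z_0,\qquad z_2'=\sigma_3z_3-\tfrac35z_1.
$$

Set $V=\operatorname{Re}\big[\bar z_0\,(z_1+\tfrac{2i}3z_2)\big]$. Since $r_1,r_2=O(r_0)$ by (7), differentiation gives

$$
V'=r_0^2+\tfrac35r_1^2+\operatorname{Re}\Big[\tfrac{3i}5\bar z_0z_1+\tfrac7{39}\bar z_0z_2+\tfrac{2i}5\bar z_1z_2+\tfrac{2i}3\sigma_3\bar z_0z_3\Big]+O(\varepsilon r_0^2).
$$

The four cross terms are bounded by the arithmetic–geometric mean inequality:

$$
\begin{aligned}
\tfrac35r_0r_1&\le\tfrac15r_0^2+\tfrac9{20}r_1^2, &\qquad \tfrac7{39}r_0r_2&\le\tfrac1{10}r_0^2+\tfrac1{10}r_2^2,\\
\tfrac25r_1r_2&\le\tfrac14r_1^2+\tfrac4{25}r_2^2, & \tfrac23\sigma_3r_0r_3&\le\tfrac13r_0^2+\tfrac13\sigma_3r_3^2.
\end{aligned}
$$

Therefore

$$
V'\ge\tfrac{11}{30}r_0^2-\Big(\tfrac1{10}r_1^2+\tfrac{13}{50}r_2^2+\tfrac13\sigma_3r_3^2\Big)-O(\varepsilon r_0^2).
$$

By (7), the bracket is at most $\frac13r_0^2$, because $\frac1{10}<\frac15$ and $\frac{13}{50}<\frac{11}{39}$. So $V'\ge r_0^2/60$ if $\varepsilon$ is a small enough absolute constant.

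Finally, $V(0)=0$, and (7) gives $V+\delta^2\le4r_0^2$. Thus, for $0\le t<T$,

$$
\delta^2e^{t/240}\le V+\delta^2\le4r_0^2\le4(|c|+1)^2.
$$

Hence $T\le C\log(1/\delta)$, and the theorem is proved for all $|p|>1$. ∎

## 4. Two complements

Neither is used in the proof of the theorem.

**The escape is not a drift along translates of $u^*$.** Decrease $\varepsilon$ so that $\varepsilon<\|u^*\|$, and take $\delta<\varepsilon$. Then $\|u(T)-u^*\|=\varepsilon$, so $\langle u(T),u^*\rangle>0$. Since $\Omega(T)$ is even,

$$
\langle u(T),u^*(\cdot+h)\rangle=\cos(p\cdot h)\,\langle u(T),u^*\rangle .
$$

So $u^*$ is the translate nearest to $u(T)$, and the flow is unstable modulo translations. By [WZ], this fails for $|p|=1$.

**The same test function gives the real eigenvalue found in [DMW].** Work in the setting of Section 2. Let $X=X_{\rm ev}\oplus X_{\rm odd}$ be the closed span in $L^2$ of the $e_{a+jp}$, split by the parity of $j$. On $X$ the linearised Euler operator is $L=-DS$, where $D=u^*\cdot\nabla$ and $Se_k=\rho_ke_k$. By (3), $D$ is bounded and skew-adjoint on $X$, and it exchanges the two summands. This is a separable Hamiltonian structure of the kind studied in [LZ2].

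On $X_{\rm odd}$ we have $S\ge0$. Put $R=S^{1/2}$ there, and let $B=RDSDR$. This operator is self-adjoint on $X_{\rm odd}$, and

$$
\langle Bv,v\rangle=-\langle SDRv,DRv\rangle .
$$

By Step 1, $B$ is the sum of a nonpositive operator and an operator of rank one. Choosing $v$ with $Rv=f$ gives $\langle Bv,v\rangle\ge\gamma-1/N>0$. By Weyl's theorem on compact perturbations, the top of the spectrum of $B$ is then an eigenvalue $\lambda^2$ with $\lambda>0$.

Let $v$ be an eigenvector for $\lambda^2$, and put $y=DSDRv\in X_{\rm odd}$. Then $Ry=\lambda^2v\ne0$ and $L^2y=\lambda^2y$. Since $Ly\in X_{\rm ev}$, the function $Ly+\lambda y$ is nonzero. It is an $L^2$ eigenfunction of $L$ with eigenvalue $\lambda$. Testing $B$ on $e_{a+p}$ also recovers the lower bound of [DMW] for this chain:

$$
\lambda^2\ge-\rho_{a+p}\,(\rho_a+\rho_{a+2p}).
$$
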